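# Entropy and Entropy Production in Driven Multiscale Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat conduction in a body with an arbitrary, possibly time dependent, wall temperature is studied on the Fourier and Cattaneo levels. On the Fourier level we construct an entropy whose production is given exactly by the entropy of the constitutive relation. We then lift it to an explicit Lyapunov functional for the nonlinear Cattaneo equations with small relaxation time. The result holds in every dimension, for non-quadratic dissipation potentials, arbitrarily far from equilibrium, and for all bounded entropy solutions. It yields the Fourier limit with an error proportional to the relaxation time, uniformly in time. An example shows that no such functional need exist when the relaxation time is not small.

## 1 Introduction

A body whose wall is kept at a nonuniform temperature never reaches equilibrium. It nevertheless forgets its initial state and settles into a regime dictated by the wall. We call this the driven regime, DR. It can be approached on the Cattaneo level $M$ or on the Fourier level $m$:

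$$
\begin{array}{ccc} M&\longrightarrow& m\\ &\searrow&\downarrow\\ &&DR\end{array}\tag{1}
$$

Grmela, Pavelka, Klika, Cao and Nie [1] attach to the passage $M\to m$ a potential, the CR-entropy (CR stands for constitutive relation). Their main result is that it provides thermodynamics to driven systems and that, *if equilibrium is accessible*, it gives the production of the classical entropy. The passage $M\to m$ is treated formally, by freezing the energy while the flux relaxes. The later rate thermodynamics [2] retains this separation. We remove the restriction to equilibrium and work with the coupled equations.

On the level $m$, Lyapunov functionals for steady driving are known for the linear heat equation [3] and for diffusions whose flux is linear in a function of the density and its gradient [4]. On the level $M$, stability near equilibrium is classical [5]. The relative entropy method gives diffusive limits on finite time intervals [6, 7, 8], with constants that grow in time. Recent global limits concern large smooth Euler–Poisson flows tending to equilibrium [9] and weak contact waves on the line [10]. We know of no earlier $H$-theorem for the Cattaneo equations under strong driving.

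The difficulty is the following. Under driving, the relative entropy is in general not monotone. A different entropy is needed, but the physical one is the only one whose balance is available across shocks. We resolve this by averaging weighted relative entropies over many length scales.

Theorem 1 treats $m\to DR$. Theorem 2, the main result, treats $M\to DR$, and its corollary treats $M\to m$. Like the theorem of Desvillettes and Villani [11], which [1] proposes as a model, Theorem 2 assumes bounds on the solution. No derivatives enter these bounds. In Section 6 we prove the bounds for a particular model and show that the restriction on the relaxation time is necessary.

## 2 Driven regime: DR

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. Integrals without limits are over $\Omega$. We write $T$ for the temperature, and $\beta=1/T$ and $y$ for the conjugate variables $e^*$ and $-J^*$ of [1]. The heat flux is $q=T^2y$. The internal energy $u(T)$ is smooth, has $u'>0$, and maps $(0,\infty)$ onto itself.

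The dissipation potential $\Psi(T,y)$ is smooth, and $R=\Psi_y$. We assume:

**(A1)** $\Psi(T,0)=0$ and $R(T,0)=0$. Locally uniformly in $T>0$, the matrix $\Psi_{yy}$ is bounded and uniformly positive definite, and $|R_T|\le C(1+|y|)$.

The CR-entropy is the Legendre transform $\Sigma(T,X)=\sup_y\,(X\cdot y-\Psi(T,y))$. The Fourier equation is

$$
\partial_tu(T)+\nabla\cdot(T^2y)=0,\qquad y=\Sigma_X(T,X),\quad X=-\nabla T, \tag{2}
$$

with $T=T_b(t,x)$ on $\partial\Omega$. The classical entropy is produced at the rate $X\cdot\Sigma_X$. This is the relation found in [1].

We represent DR by a *reference solution* $T_0$ of (2). It is smooth on $[0,\infty)\times\bar\Omega$, bounded away from zero, and bounded together with each of its derivatives. None of these bounds has to be small. We put $\gamma=0$ if $T_0$ is steady and $\gamma=1$ otherwise.

## 3 Fourier theory: $m\to DR$

### 3.1 A field of solutions

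In equilibrium, the inverse temperature labels an ordered family of constant states. The next lemma supplies a substitute for this family.

**Lemma 1.** *Given a compact interval of positive temperatures, $T_0$ belongs to a family $T_k$ of solutions of (2), each with its own wall values, with $k$ in a compact interval $I$ around $0$, such that:*

- *$T_k$ is bounded away from zero, and each derivative in $(k,t,x)$ is bounded;*
- *$\partial_k\beta_k\ge c>0$;*
- *at every $(t,x)$, the values $T_k(t,x)$ cover the given interval.*

*If $T_0$ is steady, all $T_k$ can be taken steady.*

*Proof.* Fix $\beta_*>0$ and $I\subset(-\beta_*,\infty)$. Prescribe $\beta_k=(1+k/\beta_*)\beta_0$ at $t=0$. On the wall prescribe the same expression plus a correction, supported in $t\le1$, that makes the data compatible to all orders. The correction vanishes for $t=0$ and for $k=0$. By Borel's construction it can be taken smooth and, together with its $k$-derivative, as small as we wish.

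On compact temperature ranges, (2) is uniformly parabolic, and the flux and its $T$-derivative grow at most linearly in $\nabla T$. For such equations, smooth compatible data give a unique smooth solution. It stays between the extremes of its data, depends smoothly on parameters, and has $(t,x)$-derivatives bounded uniformly in time if those of the data are [12, Ch. V], [13]. The covering property follows by taking $I$ large.

The function $V=-\partial_ku(T_k)$ solves a linear equation $V_t=\nabla\cdot(\mathsf A\nabla V+\mathsf bV)$. The coefficients have bounded derivatives, $\mathsf A$ is symmetric and uniformly positive, and the data lie between positive constants. For large $L$, the function $\varphi=2\sup_\Omega\exp(Lx_1)-\exp(Lx_1)$ satisfies $\nabla\cdot(\mathsf A\nabla\varphi)-\mathsf b\cdot\nabla\varphi\le-c\varphi$. Let $Z$ solve the linear equation with zero wall values and a source $F$. Testing with $\varphi\operatorname{sign}Z$ gives

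$$
\frac d{dt}\int\varphi|Z|\le-c\int\varphi|Z|+C\sup|F|. \tag{3}
$$

We apply this to $V$ minus an extension of its wall values. Local parabolic estimates then bound $V$ and its $(t,x)$-derivatives uniformly in time. Higher $k$-derivatives follow by induction.

The maximum principle gives $V\ge c\exp(-Ct)$. The gradient bound gives $V\ge c$ in a fixed layer along the wall, and Harnack's inequality extends this to all of $\Omega$ for $t\ge2$. Hence $\partial_k\beta_k\ge c$.

If $T_0$ is steady, (3) applies for $t\ge1$ to $Z=\partial_tu(T_k)$ with $F=0$. So $T_k$ converges as $t\to\infty$, and the limits form a steady family with the same bounds. ∎

We write $X_k,y_k,q_k,R_k$ for the quantities belonging to $T_k$, and put $\omega_k=1/\partial_k\beta_k$. Note that $R_k=X_k=-\nabla T_k$.

If a function $\kappa(t,x)\in I$ vanishes on the wall, the divergence theorem applied to $\int_0^\kappa q_k\,dk$ gives

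$$
\int q_\kappa\cdot\nabla\kappa=\int\!\!\int_0^\kappa\partial_tu(T_k)\,dk\,dx. \tag{4}
$$

### 3.2 Properties of solutions to Eq. (2)

For a temperature field $T$ in the covered interval, define $K(t,x)$ by $T_K=T$, and set

$$
\Phi^{(m)}=\int\!\!\int_0^{K}\big(u(T_k)-u(T)\big)\,dk\,dx .
$$

The density has $u$-derivative $-K$. It is therefore convex in $u$, and $\Phi^{(m)}$ is comparable to $\|K\|^2$ and to $\|T-T_0\|^2$. We call $-\Phi^{(m)}$ the *driven entropy*. Building entropies from ordered steady states is an idea from scalar conservation laws [14, 15]. The functionals of [4] are of this type as well.

**Theorem 1.** *Along every smooth solution of (2) with wall temperature $T_b$ and values in the covered interval,*

$$
-\frac{d\Phi^{(m)}}{dt}=\int\omega_K\,(X-X_K)\cdot\big(\Sigma_X(T,X)-\Sigma_X(T,X_K)\big)\ \ge\ c\,\Phi^{(m)}. \tag{5}
$$

*Proof.* Since $K=0$ on the wall, (2) and (4) give $d\Phi^{(m)}/dt=-\int\nabla K\cdot(q-q_K)$. Differentiating $T=T_K$ gives $\nabla K=\omega_K(X-X_K)/T^2$, which proves the equality. By (A1) the production is at least $c\|\nabla K\|^2$, and Poincaré's inequality completes the proof. ∎

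For quadratic $\Psi$ the production is $2\int\omega_K\Sigma(T,X-X_K)$, the CR-entropy of the excess force. If $T_0$ is constant, we may take $\beta_k=\beta_0+k$. Then $\omega_k=1$, $X_K=0$, and up to a constant $\Phi^{(m)}$ is $\beta_0$ times the energy minus the classical entropy. In this case (5) is the relation of [1].

## 4 Cattaneo theory: $M\to DR$

We specify the $M$-entropy $s(e,J)$ through its Legendre transform $P(\beta,\zeta)$.

**(A2)** $P$ is smooth on $(0,\infty)\times\mathbb R^d$ with positive definite Hessian, $P_\beta<0$, $P_\zeta(\beta,0)=0$, and $-P_\beta(1/T,0)=u(T)$.

For $0<\varepsilon\le1$ we put

$$
e=-P_\beta(\beta,\varepsilon y),\qquad J=\varepsilon P_\zeta(\beta,\varepsilon y),\qquad s=P+\beta e-y\cdot J .
$$

Then $ds=\beta\,de-y\cdot dJ$, and the relaxation time is proportional to $\varepsilon^2$. The Cattaneo equations of [1] read

$$
\partial_te+\nabla\cdot(T^2y)=0,\qquad \partial_tJ+\nabla T=-R(T,y), \tag{6}
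$$

with $T=T_b$ on the wall. Smooth solutions satisfy $\partial_ts+\nabla\cdot(Ty)=y\cdot R$.

Fix positive numbers $T_-,T_+,\zeta_+$. An *entropy solution* on $[0,t_*)$, $t_*\le\infty$, is a measurable pair $(T,y)$ that obeys, together with its initial value,

$$
T_-\le T\le T_+,\qquad\varepsilon|y|\le\zeta_+, \tag{7}
$$

and satisfies the balances

$$
\frac d{dt}\int J\cdot\psi=\int\big(J\cdot\psi_t+T\,\nabla\cdot\psi-R\cdot\psi\big)-\int_{\partial\Omega}T_b\,\psi\cdot n, \tag{8}
$$

$$
\frac d{dt}\int(ae-\omega s)+\int\omega\,d\mu=\int\big(a_te-\omega_ts+T^2y\cdot\nabla a-Ty\cdot\nabla\omega-\omega\,y\cdot R\big). \tag{9}
$$

These are required in integrated form, from $0$ to almost every $t$, for all smooth $\psi,a,\omega$ with $aT_b=\omega$ on the wall. The nonnegative Radon measure $\mu$ on $[0,t_*)\times\bar\Omega$ is the entropy produced in shocks. In differential inequalities, $\mu$ stands for its time marginal.

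Taking $\omega=0$ gives the energy equation. Lipschitz solutions satisfy (8) and (9) with $\mu=0$. The wall temperature is imposed here in the manner of [16]. Note that (7) allows fluxes of size $1/\varepsilon$, so the initial flux may be far from Fourier's law.

### 4.1 Properties of solutions to Eq. (6)

Let $e_k,J_k,P_k$ be the values of $e,J,P$ at $(T_k,y_k)$. The relative entropy with respect to this state is

$$
H_k=P_k+\beta_ke-y_k\cdot J-s .
$$

Put $w=e-e_0$ and $j=J-J_0$. For a length $h>0$, define $f_h$ and the label $\kappa_h$ by

$$
f_h-h^2\Delta f_h=w,\quad f_h|_{\partial\Omega}=0,\qquad e_{\kappa_h}=e_0+f_h . \tag{10}
$$

At each point, $\kappa_h$ thus selects the member of the family that has the smoothed energy. Let

$$
g(k)=\int_0^k(e_l-e)\,dl+\omega_kH_k,\qquad G_h=\int g(\kappa_h).
$$

For $\varepsilon=h=0$, $G_h$ reduces to $\Phi^{(m)}$. With $h_i=2^{-i}h_0$ we define

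$$
\Phi^{(M)}=\frac1N\sum_{i=1}^N\Big(G_{h_i}-\alpha\int j\cdot\nabla\kappa_{h_i}\Big)+\frac{\alpha'}N\int j\cdot\nabla f_{h_N}. \tag{11}
$$

The terms containing $j$ are correctors of the kind used in hypocoercivity [17]. Distances are measured by

$$
\mathcal H=\|T-T_0\|^2+\varepsilon^2\|y-y_0\|^2,\qquad \mathcal D=\|T-T_0\|^2+\|y-y_0\|^2 .
$$

**Theorem 2.** *Assume (A1) and (A2), and fix $T_0$ and the bounds (7). One can choose the family $T_k$ and positive constants $h_0,\alpha,\alpha',N,\varepsilon_0,c,C$ so that, for all $\varepsilon\le\varepsilon_0$ and every entropy solution,*

$$
c\,\mathcal H\le\Phi^{(M)}\le C\,\mathcal H,\qquad \frac{d\Phi^{(M)}}{dt}+c\,(\mathcal D+\mu)\le C\gamma\,\varepsilon^4 . \tag{12}
$$

*The constants do not depend on $\varepsilon$, $t_*$ or the solution. For steady driving ($\gamma=0$), $\Phi^{(M)}$ is an exact Lyapunov functional.*

### 4.2 Derivation of (12)

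Below, $h\le h_0\le1$, $\varepsilon\le h$, and $\varepsilon$ is small. The constants $c,C$ are independent of $h$ and $N$ as well.

**(i) Pointwise estimates.** A hat marks evaluation at a member of the family. Put $\theta=T-\hat T$ and $\eta=y-\hat y$. By (7), $\varepsilon|\eta|\le C$.

The function $\hat H$ is the Bregman divergence of $P$ on a compact convex set. This fact and (A1) give

$$
\begin{gathered}
c(\theta^2+\varepsilon^2|\eta|^2)\le\hat H\le C(\theta^2+\varepsilon^2|\eta|^2),\\
|q-\hat q|+|R-\hat R|\le C(|\theta|+|\eta|),\qquad \eta\cdot(R-\hat R)\ge c|\eta|^2-C\theta^2 .
\end{gathered}\tag{13}
$$

At $\zeta=0$, $P_\zeta$ vanishes and $e-u(T)$ vanishes to second order. Hence

$$
|J-\hat J|\le C\varepsilon^2(|\theta|+|\eta|),\qquad |e-\hat e-u(T)+u(\hat T)|\le C\varepsilon^2(|\eta|^2+|\eta|+|\theta|). \tag{14}
$$

The last expression is at most $C\varepsilon(|\theta|+|\eta|)$. Since $u'\ge c$, it follows that

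$$
|\theta|\le C(|e-\hat e|+\varepsilon|\eta|),\quad |e-\hat e|\le C(|\theta|+\varepsilon|\eta|),\quad \theta(e-\hat e)\ge c(e-\hat e)^2-C\varepsilon^2|\eta|^2 . \tag{15}
$$

Likewise $e_k-u(T_k)$, $J_k$ and their derivatives are $O(\varepsilon^2)$, and their time derivatives are $O(\gamma\varepsilon^2)$. In particular, $\partial_ke_k\le-c$.

**(ii) The label.** We drop the index $h$. The values of $e$ and $e_0$ lie in a fixed compact interval $E\subset(0,\infty)$. We choose the family so that $u(T_k)$ covers a compact neighbourhood of $E$.

We have $(1-h^2\Delta)(e_0+f)=e-h^2\Delta e_0$, so by the maximum principle $e_0+f$ lies within $Ch^2$ of $E$. Thus $\kappa$ is well defined for small $h_0$ and $\varepsilon$. It has the form $\kappa=\mathsf K(t,x,f)$, where $\mathsf K$ has bounded derivatives, $\mathsf K(t,x,0)=0$ and $\mathsf K_f\le-c$. Consequently

$$
c|f|\le|\kappa|\le C|f|,\qquad\nabla\kappa=\mathsf K_f\nabla f+O(|f|),\qquad\|\nabla f\|\le C\|\nabla\kappa\|, \tag{16}
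$$

where the last estimate uses Poincaré's inequality.

From now on a hat means $k=\kappa$, so that $e-\hat e=w-f=-h^2\Delta f$. We introduce

$$
D=(\mathcal D+\gamma\varepsilon^4)^{1/2},\qquad b=\frac{\|w-f\|}h,\qquad B=b+\frac\varepsilon hD .
$$

By (10), $\|f\|+h\|\nabla f\|\le C\|w\|$, and $\|w\|^2\le C\mathcal H$. The norms of $w,\kappa,\theta,\eta$ are therefore at most $CD$. Since $\hat H$ is bounded, (13)–(15) give

$$
\|\theta\|+\|\hat H\|+\|J-\hat J\|\le ChB,\qquad\|j\|\le C\varepsilon^2\mathcal D^{1/2}. \tag{17}
$$

The energy equation gives $w_t=-\nabla\cdot(q-q_0)+O(\gamma\varepsilon^2)$, so $\|w_t\|_{H^{-1}}\le CD$. Hence $h\|f_t\|+h^2\|\nabla f_t\|\le CD$.

Functions vanishing on $\partial\Omega$ satisfy $\|\nabla f\|_\infty^2\le C\|f\|_\infty\|\Delta f\|_\infty$ [18, Lemma A.2]. As $|f|+h^2|\Delta f|\le C$, this yields $|\nabla f|\le C/h$. The chain rule now gives

$$
\begin{gathered}
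|\nabla\kappa|\le C/h,\qquad h\|\nabla\kappa\|+h\|\kappa_t\|+h^2\|\nabla\kappa_t\|\le CD,\\
h\|\Delta\kappa\|\le C(b+\|\nabla\kappa\|).
\end{gathered}\tag{18}
$$

In particular, $\kappa$ is continuous and locally $H^1$ in $(t,x)$, and $\nabla\kappa$ and $\nabla f$ are locally $H^1$ in $(t,x)$. By approximation, all test functions used below are admissible.

**(iii) Balance of $G_h$.** A prime denotes $\partial_k$, and a circle marks a derivative taken at fixed $k$. Write $\omega=\omega_\kappa$. Then

$$
g(\kappa)=\int_0^\kappa e_k\,dk+\omega\hat P+ae-\omega s-\psi\cdot J,\qquad a=\omega\hat\beta-\kappa,\quad\psi=\omega\hat y .
$$

On the wall $\kappa=0$, so $\hat T=T_b$ and $aT_b=\omega$. We may therefore use (9), and we may replace the last term of (8) by $-\int\nabla\cdot(\hat T\psi)$. The result is

$$
\frac{dG_h}{dt}+\int\omega\,d\mu=\int\big(g'\kappa_t+\partial_t^\circ g+W\big),
$$

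$$
W=T^2y\cdot\nabla a-Ty\cdot\nabla\omega-\omega\,y\cdot R-\theta\,\nabla\cdot(\omega\hat y)+\omega(R+\nabla\hat T)\cdot\hat y ,
$$

where $g$ is differentiated at fixed $(e,J)$.

A variation of the reference state changes $\hat H$ by $\delta\hat\beta\,(e-\hat e)-\delta\hat y\cdot(J-\hat J)$. Because $\omega\hat\beta'=1$, the terms linear in $e-\hat e$ cancel in $g'$. Thus

$$
g'=\omega'\hat H-\omega\hat y'\cdot(J-\hat J),
$$

$$
\partial_t^\circ g=\int_0^\kappa\partial_te_k\,dk+\hat H\,\partial_t^\circ\omega-\omega\frac{\partial_t^\circ\hat T}{\hat T^2}(e-\hat e)-\omega\,\partial_t^\circ\hat y\cdot(J-\hat J).
$$

The same relation $\omega\hat\beta'=1$ and equation (2) give

$$
\nabla a=\hat\beta\nabla\omega+\frac{\omega\hat R}{\hat T^2},\qquad \nabla\hat T=-\hat R-\frac{\hat T^2}\omega\nabla\kappa,\qquad \nabla^\circ\!\cdot\hat y=\frac{2\hat T\hat R\cdot\hat y-u'(\hat T)\,\partial_t^\circ\hat T}{\hat T^2}. \tag{19}
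$$

Substituting these and writing $\chi=\theta/\hat T$, we find

$$
W=-\omega\,\eta\cdot(R-\hat R)-\hat q\cdot\nabla\kappa+\omega\frac{\partial_t^\circ\hat T}{\hat T^2}\,u'(\hat T)\theta+W_1,
$$

$$
W_1=\theta\big((1+\chi)\eta+\chi\hat y\big)\cdot\nabla\omega-\omega\theta\,\hat y'\cdot\nabla\kappa+\omega\chi\big((2+\chi)\eta+\chi\hat y\big)\cdot\hat R .
$$

We estimate the terms in turn.

- By (17) and (18), $\int|g'\kappa_t|\le CBD$.
- Every term of $W_1$ contains the factor $\theta$, and $|\nabla\omega|\le C/h$. Hence $\int|W_1|\le CBD$.
- By (4), the term $-\hat q\cdot\nabla\kappa$ and the first term of $\partial_t^\circ g$ together contribute $\int\!\int_0^\kappa\partial_t(e_k-u(T_k))\,dk\,dx=O(\gamma\varepsilon^2D)$.
- The two terms with $\partial_t^\circ\hat T$ combine into a multiple of $e-\hat e-u'(\hat T)\theta$. By (13) and (14), this and the remaining terms of $\partial_t^\circ g$ are at most $C(\theta^2+\varepsilon^2|\eta|^2)+C\gamma\varepsilon^2(|\theta|+|\eta|)$.

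Using the last inequality of (13), we arrive at

$$
\frac{dG_h}{dt}+c(\|\eta\|^2+\mu)\le C(BD+\gamma\varepsilon^2D). \tag{20}
$$

**(iv) The first corrector.** For any test field $\psi$, (8) and (19) give

$$
\frac d{dt}\int j\cdot\psi=\int\Big(j\cdot\psi_t-\partial_tJ_0\cdot\psi+\theta\,\nabla\cdot\psi-(R-\hat R)\cdot\psi+\frac{\hat T^2}\omega\nabla\kappa\cdot\psi\Big). \tag{21}
$$

Take $\psi=\nabla\kappa$. By (17) and (18), $\|j\|\,\|\nabla\kappa_t\|\le CB^2$ and $\|\theta\|\,\|\Delta\kappa\|\le CB(b+\|\nabla\kappa\|)$. Young's inequality yields

$$
-\frac d{dt}\int j\cdot\nabla\kappa+c\|\nabla\kappa\|^2\le C(\|\eta\|^2+B^2+\gamma\varepsilon^4).
$$

Multiply by a small fixed $\alpha$ and add (20). The triangle and Poincaré inequalities give $\mathcal D\le C(\|\eta\|^2+\|\nabla\kappa\|^2+B^2)$. Applying Young's inequality once more, we obtain constants $c_1,C_1,\delta_1>0$ such that, for $\varepsilon\le\delta_1h$,

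$$
\frac d{dt}\Big(G_h-\alpha\int j\cdot\nabla\kappa_h\Big)+c_1(\mathcal D+\mu)\le C_1(b_h^2+\gamma\varepsilon^4). \tag{22}
$$

**(v) Averaging over scales.** The term $b_h^2$ need not be small at any given scale. Its sum over all scales, however, can be controlled.

Take $\psi=\nabla f$ in (21). The first term is at most $C(\varepsilon/h)^2D^2$. The third is $-h^{-2}\int\theta(e-\hat e)$, to which (15) applies. By (16), the last is at most $-c\|\nabla f\|^2+C\|f\|^2$. The other two are at most $CD\|\nabla f\|$. Therefore

$$
\frac d{dt}\int j\cdot\nabla f_h+c_2\big(b_h^2+\|\nabla f_h\|^2\big)\le C_2D^2 . \tag{23}
$$

Expand $w$ in Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\nu_n$ and coefficients $w_n$. Then

$$
b_h^2=\sum_n\frac{h^2\nu_n^2\,w_n^2}{(1+h^2\nu_n)^2},\qquad b_h^2+\|\nabla f_h\|^2=\sum_n\frac{\nu_n\,w_n^2}{1+h^2\nu_n}.
$$

Summing geometric series gives $\sum_{i\le N}\min(h_i^2\nu^2,h_i^{-2})\le C\min(\nu,h_N^{-2})$. Hence, with an absolute constant $C_3$,

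$$
\sum_{i=1}^Nb_{h_i}^2\le C_3\big(b_{h_N}^2+\|\nabla f_{h_N}\|^2\big).
$$

Put $\alpha'=C_1C_3/c_2$. Average (22) over $h_1,\dots,h_N$, and add $\alpha'/N$ times (23) at $h=h_N$. This gives

$$
\frac{d\Phi^{(M)}}{dt}+c_1(\mathcal D+\mu)\le\frac{\alpha'C_2}N(\mathcal D+\gamma\varepsilon^4)+C_1\gamma\varepsilon^4 .
$$

Choosing $N\ge2\alpha'C_2/c_1$ proves the second part of (12) for $\varepsilon\le\delta_1h_N$.

**(vi) Comparison with $\mathcal H$.** Since $e-\hat e=-h^2\Delta f$,

$$
G_h=\int\Big(\int_0^\kappa(e_k-\hat e)\,dk+\omega\hat H\Big)-h^2\int\nabla\kappa\cdot\nabla f .
$$

The first integral is comparable to $\|\kappa\|^2+\|\theta\|^2+\varepsilon^2\|\eta\|^2$, and hence to $\mathcal H$. By (16), the last term lies between $-Ch^2\|\kappa\|^2$ and $C\|w\|^2$. So $G_h$ is comparable to $\mathcal H$ if $h_0$ is small.

Each corrector in (11) is at most $C\varepsilon^2\mathcal D^{1/2}\|w\|/h_N\le C(\varepsilon/h_N)\mathcal H$ in absolute value. Taking $\varepsilon_0/h_N$ small completes the proof of Theorem 2. ∎

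## 5 $M\to m$

In [1] the flux is driven to the extremum of the potential $X\cdot y-\Psi$, whose extremal value is $\Sigma$. The distance from this extremum is

$$
\Gamma=\int\big(\Sigma(T_0,X_0)+\Psi(T_0,y)-X_0\cdot y\big).
$$

By (A1), $\Gamma$ is comparable to $\|y-y_0\|^2$. So (12) says that $-\Phi^{(M)}$ is produced at a rate at least $c\Gamma-C\gamma\varepsilon^4$.

**Corollary.** *Under the assumptions of Theorem 2, put $\delta(t)^2=\exp(-ct)\,\mathcal H(0)+\gamma\varepsilon^4$. For almost every $t$,*

$$
\mathcal H(t)\le C\delta(t)^2 .
$$

*If moreover $t+1<t_*$, and $\mu_t=\mu((t,t+1]\times\bar\Omega)$, then*

$$
\int_t^{t+1}\Gamma+\mu_t\le C\delta(t)^2,\qquad
\Big|\,\mu_t+\int_t^{t+1}\!\!\int\big(y\cdot R-X_0\cdot\Sigma_X(T_0,X_0)\big)\Big|\le C\delta(t).
$$

*Proof.* Since $\Phi^{(M)}\le C\mathcal D$, Gronwall's lemma gives the first estimate. Integrating (12) over $(t,t+1)$ bounds $\int_t^{t+1}\mathcal D+\mu_t$ by $C\delta(t)^2$, which gives the second. The third follows from

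$$
|y\cdot R-y_0\cdot R_0|\le C\big(|T-T_0|+|y-y_0|+|y-y_0|^2\big)
$$

and the boundedness of $\delta$. ∎

For steady driving, $(T_0,y_0)$ is an exact steady solution of (6). It attracts every global entropy solution exponentially, at a rate independent of $\varepsilon$. For general driving, the temperature error is $O(\varepsilon^2)$ for all times, up to the decaying effect of the initial data. In both cases the entropy production of the Cattaneo theory, shocks included, is given by the CR-entropy up to an error $O(\delta)$.

## 6 Illustration: conductivity $1/T$

Let $\Omega=(0,1)$, $P=(1+\zeta^2)/(2\beta)$ and $\Psi=T^3y^2/2$. Assumptions (A1) and (A2) hold, with $s=T$, $u=T^2/2$ and conductivity $1/T$. In terms of $v=Ty$, Lipschitz solutions of (6) are those of

$$
T_t+v_x=Tv^2,\qquad\varepsilon^2v_t+T_x=-T^2v . \tag{24}
$$

We hold the ends at the temperatures $1$ and $\exp(-Q)$, where $Q>0$. The steady state is $\bar T=\exp(-Qx)$, $\bar v=Q\exp(Qx)$.

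**Theorem 3.** *(a) Let $T_0$ be any reference solution with these wall temperatures, and let $v_0=T_0y_0$. For small $\varepsilon$, the solution of (24) with the initial value of $(T_0,v_0)$ is global, is of class $C^1$, and obeys (7) with bounds independent of $\varepsilon$. Theorem 2 and its corollary thus hold for it unconditionally.*

*(b) If $\varepsilon Q\exp(Q)>1$, the linearization at $(\bar T,\bar v)$ has infinitely many eigenvalues with positive real part. No functional comparable to $\|T-\bar T\|^2+\|v-\bar v\|^2$ is nonincreasing along all Lipschitz solutions near the steady state.*

*Proof of (a).* Initially $v_t=0$ and $T_t=\partial_tT_0$, so the data are $C^1$ compatible. The system is semilinear. The method of characteristics gives a $C^1$ solution that continues as long as it is bounded.

Consider the maximal interval on which $|T-T_0|\le\frac12\inf T_0$ and $|v-v_0|\le1$. There the corollary gives $\|T-T_0\|\le C\varepsilon^2$ and $\|v-v_0\|\le C\varepsilon$. Differentiating (24) in time, which is justified by mollification, and using $T_t=0$ at the ends, we get

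$$
\tfrac12\frac d{dt}\big(\|T_t\|^2+\varepsilon^2\|v_t\|^2\big)=\int\big(v^2T_t^2-T^2v_t^2\big),
$$

$$
\frac d{dt}\,\varepsilon^2\!\int vv_t=-\|T_t\|^2+\varepsilon^2\|v_t\|^2-\int\big(Tv^2T_t+T^2vv_t\big).
$$

Put $\mathcal E=\|T_t\|^2+\varepsilon^2\|v_t\|^2+L\varepsilon^2\int vv_t$, with $L$ large and fixed. For small $\varepsilon$,

$$
\frac{d\mathcal E}{dt}\le-c(\|T_t\|^2+\|v_t\|^2)+C\le-c'\mathcal E+C' .
$$

Hence $\|T_t\|+\varepsilon\|v_t\|\le C$, and (24) gives $\|T_x\|+\|v_x\|\le C$. Interpolation yields $|T-T_0|\le C\varepsilon$ and $|v-v_0|\le C\varepsilon^{1/2}$. For small $\varepsilon$ the interval is therefore $[0,\infty)$.

*Proof of (b).* Let $(\delta T,\delta v)$ be a perturbation and put $p_\pm=\delta T\pm\varepsilon\,\delta v$. The linearized problem is

$$
\varepsilon\,\partial_tp_\pm\pm\partial_xp_\pm=A_-p_\pm+(A_+\mp2Q)\,p_\mp,\qquad A_\pm=\tfrac12\big(\varepsilon\bar v^2\pm\bar T^2/\varepsilon\big),
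$$

with $p_++p_-=0$ at both ends. We look for solutions

$$
p_\pm=z_\pm(x)\exp\Big(\Lambda t\pm\int_0^x(A_--\varepsilon\Lambda)\Big),\qquad z_\pm(0)=\pm1 .
$$

Then $z_\pm'=c_\pm(x)\exp(\pm2\varepsilon\Lambda x)\,z_\mp$, where $c_\pm$ are smooth and independent of $\Lambda$.

For $\Lambda$ in a vertical strip, $z_\pm$ and $z_\pm'$ are bounded. One integration by parts gives $z_\pm(1)=\pm1+O(1/|\Lambda|)$. The boundary condition at $x=1$ is an analytic equation in $\Lambda$ of the form

$$
\sinh\big(\varepsilon(\sigma-\Lambda)\big)=O(1/|\Lambda|),\qquad \sigma=\frac1\varepsilon\int_0^1A_-=\frac{\exp(2Q)-1}{4Q}\Big(Q^2-\frac{\exp(-2Q)}{\varepsilon^2}\Big).
$$

By Rouché's theorem there are eigenvalues $\Lambda_n=\sigma+i\pi n/\varepsilon+o(1)$. We have $\sigma>0$ exactly when $\varepsilon Q\exp(Q)>1$.

Let $Z$ be the real part of one growing mode. Its norm is unbounded in time. Fix a finite time interval and take the steady state plus $\rho Z(0)$ as initial value. For small $\rho$, integration along characteristics gives a Lipschitz solution on this interval, equal to the steady state plus $\rho Z+O(\rho^2)$. If a functional as in (b) existed, letting $\rho\to0$ would give $\|Z(t)\|\le C\|Z(0)\|$ for all $t$. This is a contradiction. ∎

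## 7 Discussion

***m-entropies.*** In [1], the CR-entropy gives the production of an entropy only when equilibrium can be reached. Theorem 1 shows that it does so under any smooth driving through the wall. The label $K$ replaces the inverse temperature, and the excess force $X-X_K$ replaces the force.

***M-entropies; the main result.*** **For small relaxation time, the driven Cattaneo dynamics has the explicit entropy $-\Phi^{(M)}$. Its production controls both the shocks and the distance from the constitutive relation. The $H$-theorem is exact for steady driving and holds up to $O(\varepsilon^4)$ otherwise.** Theorem 3(b) marks the limit of this statement. At any fixed relaxation time, strong enough driving can destabilize the steady state, although the entropy is concave and its production is positive. So $\varepsilon_0$ must depend on the driving.

***What is not proved.*** Outside Theorem 3(a), the existence of entropy solutions and the bounds (7) are assumed. On the level $M$ we obtain an inequality for the production, not an identity like (5), and $\varepsilon_0$ is not optimal. Degenerate dissipation potentials are not covered. Neither is the insulated body with arbitrary relaxation time, which is the setting of the open problem stated in [1].
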